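# Stable black holes with electric and magnetic charge in $f(R)$ gravity: Exact solutions with non-constant curvature and their perturbations in all multipoles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact spherically symmetric black holes, with free electric and magnetic charges and a non-constant Ricci scalar, are obtained in Maxwell–$f(R)$ theories that obey $f_R>0$ and $f_{RR}>0$. They belong to a family labelled by an exponent $\nu$, which contains at $\nu=2$ the black holes of the model $f=R+2\beta\sqrt R$. The Lagrangian is given in parametric form and does not depend on the charges. The energy of the coupled gravitational, scalaron and electromagnetic perturbations is reduced to a sum of squares plus one explicit term. We prove in this way that, for suitable couplings and every charge below extremality, the new black holes have no growing mode of any multipole or parity. Reflecting conditions are imposed at their timelike conformal boundary. The same is proved for all non-extremal hyperbolic AdS black holes of the square-root model. The spherical black holes of $f=R+2\beta\sqrt R$, in contrast, have $f_R<0$ at large radius, and that region supports infinitely many growing radial modes.

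## I. Introduction

Gravitational wave observations have made black holes a testing ground for modified gravity. An exact solution can describe an equilibrium state only if small disturbances of it do not grow. In $f(R)$ gravity one also requires $f_R>0$, so that the graviton is not a ghost, and $f_{RR}>0$, to avoid the Dolgov–Kawasaki instability [1, 2]. Solutions of constant curvature reproduce those of general relativity, and their stability has been studied, e.g., in [3]. New geometries need a non-constant Ricci scalar.

The best known examples have $g_{tt}=-1/g_{rr}=-w(r)$, areal radius $r$, and

$$
f=R-4\Lambda+2\beta\sqrt{R-8\Lambda},\qquad w=\frac12+\frac1{3\beta r}+\frac{\mathcal K^2}{r^2}-\frac{2\Lambda r^2}{3},\qquad f_R=1+\beta r . \tag{1}
$$

Here $\mathcal K^2=q_E^2+q_M^2$, and the cosmological term is included in $f$. The neutral solution appears in [4], and an electric one in [5]. The dyonic one is due to Elizalde, Nashed, Nojiri and Odintsov [6], who inferred stability from odd perturbations and geodesic deviation. The general charged solution with $g_{tt}g_{rr}=-1$, including its topological versions, is given in [7–9]. Even perturbations, which contain the scalaron, were not analyzed in [5, 6].

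In the Einstein frame, many exact hairy black holes have been found by choosing the scalar profile and reconstructing the potential [10–12]. We use the same method. With a minimally coupled Maxwell field it usually gives a potential that depends on the charge, as in [12]. Radial stability of neutral examples was studied in [13]. Master equations for Einstein–Maxwell–scalar black holes were derived in [14–16]. These works establish stability in the odd sector under general assumptions, while for the even sector the general conditions obtained in [15, 16] are only necessary ones. We know of no $f(R)$ black hole of non-constant curvature for which stability in all sectors has been proved.

The aim of this paper is to construct such black holes. We introduce theories with couplings $(\nu,\beta,\lambda,\mu)$ and prove the following.

1. Let $\nu>2$, $\beta>0$ and $\mu=\mu_*\equiv\frac2\nu\big(\frac{\nu+1}{\nu-1}\big)^\nu$, and let $\lambda$ be large enough. For $\nu=7$, $\lambda\ge980$ suffices. Then $f$ is smooth on $R<0$, with $f_R>1$ and $f_{RR}>0$. The theory has exact spherical black holes for all $(q_E,q_M)$ below an extremal bound, and none of them has a growing mode. This remains true for $\mu$ in an open interval around $\mu_*$.
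2. The model $f=R-4\Lambda-2\beta\sqrt{8\Lambda-R}$, with $\beta>0>\Lambda$, has $f_R>0$ and $f_{RR}>0$. None of its non-extremal hyperbolic black holes of the type (1) has a growing mode.
3. The black holes (1) with $\Lambda\le0$ have $f_R<0$ for $r>-1/\beta$. For $\Lambda=0$ this region supports infinitely many growing radial modes.

The paper is organized as follows. Section II collects the field equations. The solutions are derived in Sec. III, and their properties in Sec. IV. In Sec. V we obtain a stability criterion, which is applied in Sec. VI. Section VII contains the conclusions, and two appendices give the details of the quadratic action.

## II. The Maxwell–$f(R)$ theory in the Jordan and Einstein frames

We take the action

$$
\mathcal S=\frac1{16\pi}\int d^4x\sqrt{-g}\,\big[f(R)-\mathcal F_{\mu\nu}\mathcal F^{\mu\nu}\big]. \tag{2}
$$

Put $F=f_R$ and $W(F)=FR-f$, so that $W_F=R$ and $W_{FF}=1/f_{RR}$. Where $F>0$ and $f_{RR}\neq0$, the theory is equivalent to the one with Lagrangian $\bar R-(\partial\phi)^2-2U-\mathcal F^2$, where

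$$
\bar g_{\mu\nu}=Fg_{\mu\nu},\qquad \phi=\sqrt{3/2}\,\ln F,\qquad U=\frac{W}{2F^2}. \tag{3}
$$

Let $d\Sigma_k^2$ be the metric of a closed oriented surface of curvature $k=\pm1$, with area form $\epsilon$. Static solutions are written as

$$
d\bar s^2=\rho^2\Big(-A\,dt^2+\frac{d\tau^2}{X}+d\Sigma_k^2\Big),\qquad \tau=\ln\rho .
$$

A dot denotes $\partial_\tau$. We define

$$
J=\rho^2\sqrt{\frac AX},\quad \gamma=\dot\phi,\quad \eta=\frac{\dot\gamma}{\gamma},\quad Q=\frac{\mathcal K^2}{\rho^2},\quad \Theta=\frac{X\dot A}{A},\quad j=k-\rho^2U-Q .
$$

The independent field equations are

$$
\dot J=\Big(1+\frac{\gamma^2}2\Big)J,\qquad (JX)^{\cdot}=Jj,\qquad (JX\gamma)^{\cdot}=J\rho^2U_\phi . \tag{4}
$$

The first two give

$$
\Theta=\dot X+(\gamma^2-2)X=j-\Big(3-\frac{\gamma^2}{2}\Big)X . \tag{5}
$$

When $\gamma\ne0$, the third is then equivalent to

$$
(J\Theta)^{\cdot}=J\,(4Q-2k). \tag{6}
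$$

At a non-degenerate event horizon, $\Theta=\dot X>0$. For $k=1$ we have $[J(\Theta+2)]^{\cdot}=J(\gamma^2+4Q)\geq0$, and for $k=-1$ the function $J\Theta$ increases. Throughout the exterior, therefore,

$$
\Theta>-2\quad(k=1),\qquad\qquad \Theta>0\quad(k=-1). \tag{7}
$$

## III. New black hole solutions with electric and magnetic charge

Fix $\nu>1$ and $\beta>0$. With a radial coordinate $z=1/y>0$, set

$$
p=\frac{\nu+1}2,\qquad n=\sqrt{\frac{\nu^2-1}3},\qquad E=1+z,\qquad G=1+pz,\qquad \Pi=3+6pz+p(2p+1)z^2 .
$$

The solution is

$$
ds^2=\frac{\rho^2}{F}\Big(-A\,dt^2+\frac{dy^2}{A}+d\Sigma_k^2\Big),\qquad \rho=\frac{zE^{p-1}}{\beta},\qquad F=E^n,\qquad \mathcal F=q_E\,dt\wedge dy+q_M\,\epsilon , \tag{8}
$$

where

$$
A=A_0+\frac{q}{z^4E^{\nu-2}},\qquad A_0=\lambda+\frac k\nu\Big(\frac1{z^2}+\frac2{3z^3}\Big)-\mu I(z),\qquad I(z)=\int_z^\infty\frac{dx}{x^4(1+x)^{\nu-1}} . \tag{9}
$$

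Here $q=\beta^2\mathcal K^2$ and $\lambda>0$. The integral is elementary for integer $\nu$. With a prime denoting $d/dz$, the theory is specified by

$$
W=2\beta^2E^{2n+1-\nu}\Big[\frac k{z^2}-\frac{zG}{E}A_0'-\frac{\Pi}{E^2}A_0\Big],\qquad z=F^{1/n}-1,\qquad R=W_F,\qquad f=FR-W . \tag{10}
$$

To verify this, note that $d\tau/dz=G/(zE)$. Hence

$$
\gamma^2=\frac{2p(p-1)z^2}{G^2},\quad \eta=\frac E{G^2},\quad X=\frac{z^2G^2}{E^2}A,\quad J=\frac{zE^\nu}{\beta^2G},\quad Q=\frac{q}{z^2E^{\nu-1}}, \tag{11}
$$

$$
\Theta=\frac{z^3G}{E}A'=\frac Gz\Big(\frac{\mu}{E^{\nu}}-\frac{2k}\nu\Big)-\frac GE\big[4+(\nu+2)z\big]Q . \tag{12}
$$

The first of Eqs. (4) follows from (11). Next,

$$
\beta^2J\Theta=\mu-\frac{2k}{\nu}E^\nu-q\Big(\frac4z+\nu+2\Big),\qquad \beta^2J\,d\tau=E^{\nu-1}dz,
$$

which gives (6). The Maxwell equations hold because $dt\wedge dy$ and $\epsilon$ are closed and dual to each other.

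The second of Eqs. (4) determines $U$. The part of $JX$ proportional to $q$ is $qG/(\beta^2z)$, and its $\tau$ derivative is exactly $-JQ$. The charge therefore cancels from $U$, and one is left with (10). Thus $q_E$ and $q_M$ are integration constants of a fixed theory.

For $\nu=2$ and $\mu=0$, put $z=\beta r$ and $\lambda\beta^2=-2\Lambda/3$. Then $W=8\Lambda(F-\frac12)-k\beta^2/(F-1)$. After rescaling $t$,

$$
f=R-4\Lambda+2k\beta\sqrt{k(R-8\Lambda)},\qquad w=z^2A=\frac k2+\frac{k}{3\beta r}+\frac{\mathcal K^2}{r^2}-\frac{2\Lambda r^2}{3}. \tag{13}
$$

These formulas also hold for negative $\beta$ and for any $\Lambda$, and for $k=1$ they are (1). For $\nu=2$ and $\mu\neq0$ one recovers the logarithmic solutions of [7–9].

## IV. Properties of the black holes

### A. The function $f(R)$

Differentiating (10) twice gives

$$
\frac{\rho^2W_{FF}}3=-\frac{2k}3+\Big(\frac23+cz\Big)\frac{z^3A_0'}{E}+\big[6(2n-\nu)+(\nu+2)cz\big]\frac{z^3A_0}{E^2},\qquad c=3n-\frac{5\nu-1}3 . \tag{14}
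$$

For $\nu=2$ this reduces to $\rho^2W_{FF}=2(E/z)(\mu E^{-3}-k)$. A spherical solution with $\nu=2$ thus always has $f_{RR}<0$ at large radius. This is the reason for introducing the exponent $\nu$.

Now let $\nu>2$, $k=1$ and $\mu>2/\nu$. Both $2n-\nu$ and $c$ are positive, because

$$
4n^2-\nu^2=\tfrac13(\nu^2-4),\qquad 81n^2-(5\nu-1)^2=2(\nu-2)(\nu+7).
$$

The coefficient of $\lambda$ in (14) is therefore positive, and it grows at infinity. The remaining terms behave as $\frac23(\mu-2/\nu)/z$ for $z\to0$ and are bounded for $z\to\infty$. It follows that $W_{FF}>0$ for all $z>0$ once $\lambda$ is large enough.

The Ricci scalar then increases strictly with $z$. It behaves as $-n\beta^2(\mu-2/\nu)/z^2$ near $z=0$, and it tends to $0^-$ like $-z^{n+1-\nu}$ at infinity. So (10) defines a single-valued smooth function on $R<0$, with $f_R>1$ and $f_{RR}>0$. At large curvature it has the square-root form $f\simeq R-\text{const}\times\sqrt{-R}$.

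The simplest case is $\nu=7$, for which $p=n=4$, $F=(1+z)^4$ and $\mu_*=\frac27(\frac43)^7\simeq2.14$. Here

$$
\frac{W}{\beta^2}=-6-\frac{32}{7z}-\frac{2\mu G}{z^3E^5}-2\Pi\,(\lambda-\mu I),\qquad
\frac{R}{\beta^2}=\frac{8}{7z^2E^3}-\frac{4\mu}{z^3E^8}-\frac{12(1+3z)}{E^3}(\lambda-\mu I). \tag{15}
$$

Using $I\le E^{1-\nu}/(3z^3)$ in (14), we obtain

$$
\tfrac12 zE\rho^2W_{FF}\ \ge\ 9\lambda z^4+\mu\,\frac{1-2z}{E^6}-\frac{2+5z}7 .
$$

Take $\mu=\mu_*$. For $z\le1/6$ the second term exceeds $0.56$, while $(2+5z)/7<0.41$. For $z\ge1/6$ the second term exceeds $-\mu_*/3$, so the right side exceeds $9\lambda z^4-1.01-5z/7$. This is positive for $\lambda\ge980$.

### B. Horizon, asymptotics and thermodynamical quantities

Keep $k=1$ and $\mu>2/\nu$. By (12), $A_0$ rises from $-\infty$ to a single maximum and then decreases to $\lambda$. It therefore has exactly one zero, $z_0$.

The horizons solve $q=\hat q(z)\equiv-z^4E^{\nu-2}A_0$. The function $\hat q$ is positive precisely on $(0,z_0)$ and vanishes at both ends. Let $q_{\max}$ be its maximum. For $0\le q<q_{\max}$, $A$ has a largest zero $z_+\le z_0$. We show in Sec. VI A that this zero is simple for the couplings of interest.

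The curvature singularity $z=0$ lies behind the horizon. In the exterior $F>1$, so the two frames describe the same region. Since $A\to\lambda$, the surface $y=0$ is a timelike conformal boundary. For $\nu\geq2$ it lies at infinite affine distance in both frames. In the Einstein frame the asymptotic region is of Chamblin–Reall type [17].

The temperature associated with $\partial_t$ and the entropy are

$$
T_+=\frac{z_+^2A'(z_+)}{4\pi},\qquad S_+=\pi\rho^2(z_+).
$$

Both are the same in the two frames. For the temperature this is the conformal invariance of surface gravity [18], and the frame dependence reported in [6] does not occur.

## V. Perturbations of the black holes

### A. Decomposition and boundary conditions

A constant duality rotation maps solutions to solutions with the same metric. We use it to make the background purely magnetic, $\mathcal F=\mathcal K\epsilon$.

A *growing mode* is a solution of the linearized equations that is proportional to $e^{st}$ with $\operatorname{Re}s>0$, is smooth on the future horizon, and is not pure gauge. It must satisfy the following reflecting conditions at $y=0$, in the coordinates $(t,y,\theta^A)$.

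- (a) $\delta\bar g_{\mu\nu}/\rho^2$ and $\delta\phi$, together with their derivatives with respect to $\ln y$, are $O(y^d)$ for some $d>2+\nu/2$.
- (b) $\delta\mathcal F$ extends continuously to $y=0$, and the pull-back of $\delta(\cos\vartheta\,\mathcal F+\sin\vartheta\,{*\mathcal F})$ vanishes there for some constant $\vartheta$.

Since $\rho^2\sim y^{-\nu-1}$, the source and the normalizable falloffs of the metric and scalar are $y^0$ and $y^{\nu+2}$. So (a) is the Dirichlet condition. The family (b) is invariant under duality and includes the usual condition of fixed boundary potential.

Let $\Delta Y=-LY$ on $\Sigma_k$, with $Y$ of unit mean square. On the sphere $L=\ell(\ell+1)$. The Hodge decomposition splits the perturbations into two classes, which are orthogonal in the quadratic action.

- The *even* class contains the metric and scalar perturbations built from $Y$, $\nabla_AY$ and the traceless Hessian $(\nabla_A\nabla_BY)^\circ$. It also contains the gauge potential proportional to $*dY$.
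- The *odd* class contains everything else. For $k=-1$ this includes harmonic one-forms and transverse traceless tensors.

Our argument uses a conserved quadratic energy, in the spirit of [19, 20].

### B. Odd perturbations

Positivity in this sector is known [14, 15]. We record it in a form that displays the boundary flux.

The angular part of the metric is $\rho^2m_{AB}(d\theta^A+V^A_adx^a)(d\theta^B+V^B_bdx^b)$, with $x^a=(t,y)$. The vectors $V_a$ are divergence free, and $\delta m$ is traceless. Define

$$
S_a=\partial_a\delta m-\mathcal L_{V_a}m,\qquad \Omega=\partial_tV_y-\partial_yV_t,\qquad \Phi_{aA}=\delta\mathcal F_{aA}-\mathcal KV_a^B\epsilon_{BA}.
$$

The Lagrangian per unit $y$, obtained in Appendix A, is

$$
\frac{\rho^2}8\Big(\frac{|S_t|^2}{A}-A|S_y|^2\Big)+\frac{\rho^2}4|\Omega|^2+\frac{|\Phi_t|^2}{A}-A|\Phi_y|^2+(\delta\mathcal F_{ty})^2 . \tag{16}
$$

This is a two-dimensional Stueckelberg system, with gauge fields $V_a$ and the components $\delta\mathcal A_a$ of the Maxwell potential. Its energy density is (16) with the two minus signs reversed. By the field equations and the Bianchi identities for $S_a$ and $\Phi_a$, the time derivative of this density, averaged over $\Sigma_k$, is the $y$ derivative of

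$$
A\Big(\frac{\rho^2}4\,S_t\cdot S_y+2\,\Phi_t\cdot\Phi_y\Big). \tag{17}
$$

If the energy of a perturbation proportional to $e^{st}$ vanishes, then $\Omega=0$ and $V_a$ can be gauged away. The remaining squares then give $\delta m=\delta\mathcal F=0$.

### C. Even perturbations with $L>0$

We first fix the area form of the surfaces of constant $(t,\tau)$ to be $\rho^2\epsilon$. The spatial metric is then

$$
u^2d\tau^2+\rho^2m_{AB}(d\theta^A+V^Ad\tau)(d\theta^B+V^Bd\tau).
$$

We parametrize the perturbation by

$$
\delta m_{AB}=-\frac{4\alpha}L(\nabla_A\nabla_BY)^\circ,\qquad V^A=-\frac{2\sigma}L\nabla^AY,\qquad u=\frac{\rho\,(1-\sigma Y)}{\sqrt{X+xY}},
$$

$$
\delta\phi=\gamma\zeta Y,\qquad \delta\mathcal F_{AB}=bY\epsilon_{AB}. \tag{18}
$$

The mean curvature $H$ of the surfaces satisfies $\rho^2H^2/4=X+xY$. On the sphere the variable $\alpha$ is absent for $\ell=1$.

The displacement $\xi^\tau=\xi Y$, $\xi^A=(2\xi/L)\nabla^AY$ preserves the area condition. It produces the changes

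$$
(\alpha,\zeta,b,\sigma):\ \Big(-\xi,\ \xi,\ -2\mathcal K\xi,\ -\dot\xi-\frac{L\xi}{2X}\Big),\qquad x+\gamma^2X\zeta:\ D\xi,\qquad D\equiv L+\Theta . \tag{19}
$$

By (7), $D>0$ in the whole exterior, including the horizon. We can therefore impose $x=-\gamma^2X\zeta$. Finally, we use $\xi^t$ to set $\delta\bar g_{tA}=0$. All three gauge conditions are algebraic.

The Hamiltonian constraint now determines $\sigma$ without any integration:

$$
D\sigma=-(L-2k)\alpha+\frac L2\gamma^2\zeta-\frac{2\mathcal Kb}{\rho^2}. \tag{20}
$$

The radial shift is an auxiliary field. As shown in Appendices A and B, the reduced Lagrangian per unit $\tau$ is $\mathcal T-\mathcal P$, with

$$
\mathcal T=\frac JA\Big[\frac{L-2k}{L}\,\alpha_t^2+\frac{\gamma^2}2\zeta_t^2+\frac{b_t^2}{L\rho^2}\Big], \tag{21}
$$

$$
\mathcal P=J\Big[\frac{L-2k}LX(\dot\alpha-\sigma)^2+\frac{\gamma^2}2X(\dot\zeta+\sigma)^2+\frac{X(\dot b-2\mathcal K\sigma)^2}{L\rho^2}+\frac{b^2}{\rho^2}+D\Big(\sigma-\frac{\gamma^2\zeta}2\Big)^2+\frac{\gamma^2}2\mathcal V_L\,\zeta^2\Big]. \tag{22}
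$$

Every term is non-negative except possibly the last, whose coefficient is

$$
\mathcal V_L=L-2k+4Q+\Theta\Big(\eta-\frac{\gamma^2}2\Big). \tag{23}
$$

Equations (20)–(23) hold for any potential $U$, wherever $\gamma\neq0$ and $D\neq0$.

As a check, drop the scalar and the Maxwell field and take the Schwarzschild background, for which $D=L-2+6M/\rho$. The variable $\rho\alpha$ then obeys a wave equation with potential

$$
v^2+\frac{dv}{dr_*}+\frac{L(L-2)X}{\rho^2D},\qquad v=\frac{6MX}{\rho^2D}.
$$

This is the Zerilli potential in Chandrasekhar's form [21].

### D. Radial perturbations

For $L=0$ we choose $\delta\rho=0$. The momentum constraint gives $x=-\gamma^2X\zeta$ for any mode with $s\neq0$. The Lagrangian is

$$
\frac{J\gamma^2}2\Big[\frac{\zeta_t^2}A-X\dot\zeta^2-\mathcal W\zeta^2\Big],\qquad \mathcal W=4Q-2k+\eta\,\Theta . \tag{24}
$$

Adding the total derivative $-\frac12(J\gamma^2X\zeta^2)^{\cdot}$, which is an $S$-deformation [22], turns it into

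$$
\frac{J\gamma^2}2\Big[\frac{\zeta_t^2}A-X(\dot\zeta+\zeta)^2-\mathcal M\zeta^2\Big],\qquad \mathcal M=\mathcal W+\Theta+\Big(2-\frac{\gamma^2}2+2\eta\Big)X . \tag{25}
$$

### E. The stability criterion

*Consider a black hole (8) with a non-degenerate horizon. If $\mathcal M\ge0$, and $\mathcal V_L\ge0$ for all $L>0$, throughout the exterior, then it has no growing mode.*

To prove this, project a putative mode onto one eigenvalue $L$. Take its real or imaginary part, and let $\mathcal E(t)$ be the sum of its even and odd energies. The even energy is $\int(\mathcal T+\mathcal P)\,d\tau$, or its analogue from (25). We show that $\mathcal E$ is finite and conserved.

*At the horizon.* The quantities entering the spatial gauge conditions are regular scalars, and $D>0$. Hence $\alpha,\zeta,b$ are of the form $e^{s(t+r_*)}$ times regular functions, where $r_*$ is the tortoise coordinate. The odd variables are components of regular tensors with the same factor. At fixed $t$ this factor vanishes as a positive power of $X$. The energy integral converges there, and the flux vanishes.

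*At infinity.* We have $J\sim y^{-\nu}$, $X\sim y^{-2}$, and $D\to L-k(\nu+1)/\nu>0$. Once the area condition is imposed, (a) gives $\alpha,\zeta,\sigma=O(y^d)$ and $x=O(y^{d-2})$. The displacement needed in (19) is therefore $\xi=O(y^{d-2})$. In the final gauge,

$$
\alpha,\ \zeta,\ \sigma=O(y^{d-2}),\qquad \dot\alpha-\sigma,\ \ \dot\zeta+\sigma=O(y^d).
$$

The gravitational and scalar parts of both the energy density per unit $\tau$ and the flux are then $O(y^{2d-\nu-4})$. They decay as a positive power of $y$. The corresponding odd and radial terms decay at least as fast.

The Maxwell energy is finite by (b). The gauge corrections to $b$ and to $(\dot b-2\mathcal K\sigma)/y$ vanish at $y=0$. The Maxwell fluxes of the two classes therefore add up to the average of $2\lambda\,\delta\mathcal F_{tA}\,\delta\mathcal F_y{}^A$. Condition (b) makes these two vectors orthogonal, so this flux vanishes as well.

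Thus $\mathcal E$ is constant. For a growing mode it tends to zero as $t\to-\infty$, and hence $\mathcal E=0$. Since the potential energy is non-negative, (21) or (25) gives $\alpha=\zeta=b=0$.

Equation (20) and the gauge conditions then give $\sigma=x=0$. The shift and lapse perturbations vanish by the equations obtained from varying the shift and $\sigma$. For $L=0$ they are removed by a time reparametrization. The odd part is pure gauge by Sec. V B. This proves the criterion. The proof uses $\mathcal P$ only through the inequality $\int\mathcal P\,d\tau\ge0$.

## VI. Stability analysis of the black holes

From (11) we find $\eta-\gamma^2/2=[1-(p-1)z]/G$. Inserting this and (12) into (23) and (24) gives

$$
\mathcal V_L=L-2k+\frac{1-(p-1)z}{z}\Big(\frac\mu{E^\nu}-\frac{2k}\nu\Big)+\frac{zQ}{E}\big[\nu+(p-1)(\nu+2)z\big], \tag{26}
$$

$$
\mathcal W=-2k+\frac{E}{zG}\Big(\frac\mu{E^\nu}-\frac{2k}\nu\Big)+\frac{\nu zQ}{G}. \tag{27}
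$$

The charge contributes positively to both. We also have $0<\eta\le1$ and $\gamma^2<2$.

### A. The new spherical black holes

Let $k=1$, $\mu=\mu_*$ and $\lambda\ge20\nu^2$. For $\nu>2$ we also take $\lambda$ large enough for Sec. IV A to apply. For $\nu=7$ both requirements are met by $\lambda\ge980$.

*Multipoles $\ell\geq1$.* The two factors $1-(p-1)z$ and $\mu_*E^{-\nu}-2/\nu$ are both decreasing. By the choice of $\mu_*$, they vanish at the same point, $z_*=2/(\nu-1)$. Their product is never negative, so

$$
\mathcal V_L\ge L-2\ge0 .
$$

*The monopole.* We need only the bounds

$$
\frac{2e^2}{\nu}<\mu<\frac{15}{p-1}.
$$

They hold at $\mu_*$, because $\nu\ln\frac{\nu+1}{\nu-1}>2$ and

$$
(p-1)\mu_*=\Big(1+\frac1\nu\Big)\Big(1+\frac2{\nu-1}\Big)^{\nu-1}<2e^2 .
$$

We claim that $\mathcal M>0$ at every point where $X\ge0$ and $\Theta\ge-2$. By (7), this covers the exterior.

If $z\le2/(3\nu)$, then $E^\nu<e^{2/3}$ and $G<5/3$. Equation (27) gives

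$$
\mathcal W>-2+\tfrac95\big(e^{4/3}-1\big)>2 ,
$$

and therefore $\mathcal M\ge\mathcal W+\Theta>0$.

If $z\ge2/(3\nu)$, introduce $\mathcal U=1-\rho^2U$. By (5), $\mathcal U=\Theta+(3-\gamma^2/2)X+Q$, so

$$
\mathcal M-\frac{\mathcal U}2=\frac72Q-2+\Big(\eta+\frac12\Big)\Theta+\Big(\frac12-\frac{\gamma^2}4+2\eta\Big)X\ \ge\ -5 . \tag{28}
$$

The function $\mathcal U$ is independent of the charge. Explicitly,

$$
\mathcal U=\frac{\lambda z^2\Pi}{E^2}+\frac{3\nu+(\nu^2+6\nu-1)z+3p\nu z^2}{3\nu E^2}+\mu\Big[\frac{G}{zE^\nu}-\frac{z^2\Pi I}{E^2}\Big].
$$

We have $\Pi\ge3E^2$, and the middle term is positive. Since $I\le E^{1-\nu}/(3z^3)$, the last bracket is at least

$$
-(p-1)\Big(1+\frac{2pz}3\Big)E^{-2p}\ \ge\ -(p-1).
$$

Consequently $\mathcal U\ge3\lambda z^2-(p-1)\mu>\frac{80}3-15>10$, and (28) gives $\mathcal M>0$.

*Non-degeneracy of the horizon.* At a multiple zero of $A$ we have $X=\Theta=0$, so $4Q-2=\mathcal M>0$. Equation (6) then gives $A''>0$. This means that every critical point of $\hat q$ in $(0,z_0)$ is a strict maximum. There can be only one such point, so $z_+$ is a simple zero for all $0\le q<q_{\max}$.

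The criterion of Sec. V E now shows that none of these black holes has a growing mode.

*Nearby values of $\mu$.* Minimizing over $\sigma$ shows that the second and fifth terms in the bracket of (22) add up to at least

$$
\mathcal H\Big(\dot\zeta+\frac{\gamma^2\zeta}2\Big)^2,\qquad \frac1{\mathcal H}=\frac{2}{\gamma^2X}+\frac1D .
$$

For $\mu=\mu_*$ the maximum of $A_0$ is at $z_*$, so $z_*>z_0$. Choose a compact interval around $z_*$ that lies to the right of $z_0$. On this interval, and for $L=2$, consider the form

$$
\int J\Big[\mathcal H\Big(\dot\zeta+\frac{\gamma^2\zeta}2\Big)^2+\frac{\gamma^2}{2}\mathcal V_L\zeta^2\Big]d\tau .
$$

It is strictly positive, because $\mathcal V_2>0$ except possibly at one point. Since $\mathcal H>0$, it is coercive in $H^1$, uniformly for $0\le q\le q_{\max}$. It therefore stays positive under a small change of $\mu$, while $\mathcal V_L$ stays non-negative outside the interval. Increasing $L$ only increases $\mathcal H$ and $\mathcal V_L$.

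Thus $\int\mathcal P\,d\tau\ge0$ for all $\mu$ near $\mu_*$. The strict bounds on $\mathcal M$ and $W_{FF}$ also persist. This completes the proof of result 1.

### B. Hyperbolic black holes of the square-root model

Take $k=-1$ in (13), with $\beta>0>\Lambda$. The metric is asymptotically AdS [9], and

$$
f_R=1+\frac{\beta}{\sqrt{8\Lambda-R}}>0,\qquad f_{RR}=\frac{\beta}{2(8\Lambda-R)^{3/2}}>0 .
$$

Equations (26) and (27) give

$$
\mathcal V_L\ge L+\frac32+\frac1z>0,\qquad \mathcal W\ge2+\frac E{zG}>0 .
$$

Since $\Theta>0$, we also have $\mathcal M>0$. No growing mode exists, for any genus and any non-extremal charge. This is result 2.

### C. Spherical black holes of the square-root model

For $\Lambda\le0$, the solution (1) has a horizon only if $\beta<0$. Then $f_R$ vanishes at $r_s=-1/\beta$, whereas $w\ge1/6$ for $r\ge r_s$. The whole region $r>r_s$ lies outside the horizon and has $f_R<0$. The odd-parity action used in [6] is proportional to $f_R$, so it has the ghost sign there.

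Equation (24) still governs radial perturbations in this region. To see this, repeat its derivation with the metric $-Fg$. The quantities $\rho^2$, $U$ and $\mathcal K^2$ change sign together, leaving $\rho^2U$ and $Q$ unchanged. The master variable is $\zeta=\delta\ln[(F-1)/r]$.

In the coordinates of (1), $-s^2$ is an eigenvalue of the operator whose quadratic form and squared norm are

$$
\int_{r_s}^\infty P\,\big(r^2w\,\zeta_r^2+\mathcal W\zeta^2\big)\,dr,\qquad \int_{r_s}^\infty \frac{Pr^2}{w}\,\zeta^2dr,\qquad P=\frac{r^2|1+\beta r|}{(2+3\beta r)^2}. \tag{29}
$$

The product $P\mathcal W$ is bounded near $r_s$. The Friedrichs extension selects the solution that is analytic at $r_s$.

Now set $\Lambda=0$. At large $r$ we have $w\to1/2$, $\mathcal W\to-2$ and $P\propto r$. For $\zeta=\chi(\ln r)/r$ supported far out, the form tends to a positive multiple of

$$
\int\Big[\Big(\frac{d\chi}{d\ln r}\Big)^2-3\chi^2\Big]\,d\ln r .
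$$

This is negative for suitable $\chi$ supported in any interval longer than $\pi/\sqrt3$. Infinitely many such intervals can be chosen disjoint.

The Schrödinger potential decays as $r^{-2}$, so the essential spectrum is $[0,\infty)$. There are therefore infinitely many negative eigenvalues. Each gives a normalizable growing mode on $r\ge r_s$ that is regular at $r_s$. This is result 3. We make no claim that these modes join regularly onto the horizon. Related log-periodic behavior is known for static perturbations in power-law $f(R)$ gravity [23].

## VII. Discussion and conclusions

We have extended the dyonic black hole of [6] to a family labelled by an exponent $\nu$, in which the two charges remain free. For $\nu>2$ the family contains spherical black holes of non-constant curvature that satisfy $f_R>0$ and $f_{RR}>0$ everywhere. They have a conserved non-negative perturbation energy and no growing modes, in both parities and all multipoles, up to extremality. In the square-root model itself the hyperbolic black holes have the same properties, while the spherical ones with $\Lambda\le0$ do not.

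The main tool is the decomposition (22). It reduces the coupled even-parity problem to the sign of the single function (23), and it can be applied to other charged black holes with a monotonic scalar profile.

The results have several limitations. As in (1), there is no independent mass parameter, since the horizon radius is fixed by the couplings and the charges. The solutions are not asymptotically flat and $f_R$ is unbounded at infinity, so they are not models of astrophysical black holes. Our bounds on $\lambda$ and $\mu$ are sufficient but are not claimed to be optimal. Decay of perturbations, nonlinear stability and rotating generalizations remain open.

## Appendix A: The action to second order

We work in the Einstein frame, with lapse $N$, shift $\vec N$ and spatial metric $g_3$. Put $\kappa=\partial_tg_3-\mathcal L_{\vec N}g_3$. Up to a constant factor, the ADM Lagrangian per unit $\tau$ is the average over $\Sigma_k$ of

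$$
\frac{u\rho^2}{N}\Big[\frac{\operatorname{tr}\kappa^2-(\operatorname{tr}\kappa)^2}8+\frac{(\phi_t-\vec N\cdot\partial\phi)^2}2+\big|\mathcal F_{t\,\cdot}-\iota_{\vec N}\mathcal F\big|^2\Big]-Nu\,\rho^2\mathcal C , \tag{A1}
$$

where $\mathcal C=-\frac12R_3+\frac12|\partial\phi|^2+U+B^2$ and $B$ is the magnetic field. We write $Nu=J(1+hY)$. Then $h$ multiplies the linearized constraint, and the potential energy is $J$ times the second-order part of $\rho^2\mathcal C$. This weighting follows Geroch's computation for the Hawking mass [24].

Let $\mathsf X=X+xY$, $\partial_V=\partial_\tau-V^A\partial_A$ and $\psi=\gamma\zeta$. The mean curvature is $H=2(1-\sigma Y)/u$. The Gauss equation and the variation formula for $H$ give exactly

$$
\rho^2\mathcal C=-K_m+\frac{\Delta u}u+\frac{\partial_V\mathsf X-2\mathsf X}{1-\sigma Y}+3\mathsf X+\frac{\mathsf X(\partial_V\phi)^2}{2(1-\sigma Y)^2}+\frac{|\nabla\phi|^2}2+\rho^2U+\frac{\rho^2}2|\mathrm{II}^\circ|^2+\rho^2B^2 . \tag{A2}
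$$

Here $K_m$, $\nabla$ and $\Delta$ refer to $m_{AB}$, and $\mathrm{II}^\circ$ is the traceless second fundamental form. The average of $|(\nabla\nabla Y)^\circ|^2$ is $L(L-2k)/2$, and $\delta K_m=-(L-2k)\alpha Y$.

Using (4) and (5), the first-order part of (A2) gives

$$
(L-2k)\alpha+D\sigma+\frac{Lx}{2X}+\frac1J\big[J(x+\gamma X\psi)\big]^{\cdot}+\frac{2\mathcal Kb}{\rho^2}=0 .
$$

In our gauge this is (20).

The average of $K_m$ is fixed by the Gauss–Bonnet theorem, and $3\mathsf X$ is linear in the perturbation. The other terms have the following second-order averages.

| Term | Second-order average |
|---|---|
| $\Delta u/u$ | $L(\sigma+x/2X)^2$ |
| $(\partial_V\mathsf X-2\mathsf X)/(1-\sigma Y)$ | $(\dot X-2X)\sigma^2+\sigma\dot x$ |
| radial scalar gradient | $\frac12X\dot\psi^2+\gamma x\dot\psi+\sigma(\gamma^2x+2\gamma X\dot\psi+2\gamma X\psi)+\frac32\gamma^2X\sigma^2$ |
| angular scalar gradient and $\rho^2U$ | $\frac12(L+\rho^2U_{\phi\phi})\psi^2$ |
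| $\mathrm{II}^\circ$ term | $(L-2k)X(\dot\alpha-\sigma)^2/L$ |
| $\rho^2B^2$ | $b^2/\rho^2+X(\dot b-2\mathcal K\sigma)^2/(L\rho^2)$ |

For the kinetic term, let $N^\tau=\omega Y$ and $N^A=0$. The prefactor in (A1) is $J/A$. The normal component and the tangential trace of $\kappa$ are $\kappa_{nn}Y$ and $-4\omega Y$, where

$$
\kappa_{nn}=-2\sigma_t-\frac{x_t}X-2\dot\omega-\frac{2\omega\dot u}{u}.
$$

The average of the bracket in (A1) is then

$$
\omega\kappa_{nn}-\omega^2+\frac{LX}4\Big(\frac{2\sigma_t}L+\frac\omega X\Big)^2+\frac{L-2k}L\alpha_t^2+\frac{(\psi_t-\gamma\omega)^2}2+\frac{b_t^2}{L\rho^2}.
$$

Integrating $-2\omega\dot\omega$ by parts and using the first of Eqs. (4), we obtain

$$
\frac{L-2k}L\alpha_t^2+\frac{\psi_t^2}2+\frac{b_t^2}{L\rho^2}+\frac L{4X}\Big(\omega-\frac{2X\sigma_t}L\Big)^2-\frac\omega X(x+\gamma X\psi)_t . \tag{A3}
$$

For $L>0$ the last term vanishes in our gauge. The equation for $\omega$ removes the square that precedes it, which leaves (21).

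For $L=0$ the fields $\alpha,\sigma,b$ and that square are absent. The multipliers $\omega$ and $h$ then set $x+\gamma X\psi$ to zero for $s\ne0$. They multiply only derivatives of this combination, so we may substitute it into the action when deriving the equation for $\psi$.

In the odd class, $N$, $u$, $H$, $\phi$ and $\mathcal F_{AB}$ are unperturbed, and $\kappa_{nn}$ and the tangential trace of $\kappa$ vanish. Only the shear, the mixed components of $\kappa$ and the Maxwell terms remain in (A1) and (A2). With $J\,d\tau=\rho^2|dy|$, they give (16).

## Appendix B: Reduction to a sum of squares

The last two rows of the table appear unchanged in (22). In the first four rows, set $x=-\gamma X\psi$ and use (5). Their sum is

$$
L\Big(\sigma-\frac{\gamma\psi}2\Big)^2+\Theta\sigma^2+\frac X2(\dot\psi+\gamma\sigma)^2-(X\dot\gamma+\gamma\Theta)\sigma\psi-\gamma^2X\psi\dot\psi+\frac{L+\rho^2U_{\phi\phi}}2\psi^2 .
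$$

With $\psi=\gamma\zeta$, this becomes

$$
D\Big(\sigma-\frac{\gamma^2\zeta}2\Big)^2+\frac{\gamma^2X}2(\dot\zeta+\sigma)^2+X\gamma(\dot\gamma-\gamma^3)\zeta\dot\zeta+\frac{\zeta^2}2\Big[X\dot\gamma^2-2X\gamma^3\dot\gamma+\gamma^2(L+\rho^2U_{\phi\phi})-\frac{\Theta\gamma^4}2\Big]. \tag{B1}
$$

Integrating the third term by parts with the weight $J$ adds to the square bracket the quantity

$$
-j(\gamma\dot\gamma-\gamma^4)-X(\dot\gamma^2+\gamma\ddot\gamma-4\gamma^3\dot\gamma).
$$

The scalar equation reads $\rho^2U_\phi=X\dot\gamma+j\gamma$. Differentiating it, and using $\partial_\tau j=2j-2k+4Q-\gamma\rho^2U_\phi$, gives

$$
\gamma^2\rho^2U_{\phi\phi}=X\gamma\ddot\gamma+(\dot X+j-2X)\gamma\dot\gamma+(4Q-2k)\gamma^2-X\gamma^3\dot\gamma-j\gamma^4 .
$$

All terms containing $j$, $\ddot\gamma$ or $\dot\gamma^2$ cancel, and the bracket reduces to

$$
\gamma^2(L-2k+4Q)+\big(\dot X-2X+\gamma^2X\big)\gamma\dot\gamma-\frac{\Theta\gamma^4}2=\gamma^2\mathcal V_L .
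$$

This proves (22). Setting $L=\sigma=0$ gives (24), since $\mathcal V_0+\Theta\gamma^2/2=\mathcal W$.
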